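# Zero and π soliton sheets in the ground state of a rotating Bose–Einstein condensate in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the soliton sheets of a trapped, rotating condensate in a deep one-dimensional optical lattice from the two-dimensional Gross–Pitaevskii energy, without an ansatz. In every ground state the sheets have width $\hbar/\sqrt{8MV_0}$, velocity jump $2\Omega T$ and one simple vortex per period. The phase difference across a sheet is linear in $y$, with an offset $0$ or $\pi$ selected by the sign of a Fourier integral. The in-phase superposition proposed by Wang and Zhang contains only the offset $0$. We prove that, at any fixed repulsion and nonzero subcritical rotation, asymptotically half of the sheets have offset $\pi$, and each sheet changes type infinitely often as the lattice deepens. We also show that $\pi$ sheets occur at arbitrarily weak repulsion, and find the sharp threshold for sheets without vortices.

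***Introduction.—*** Vortices and solitons reveal how a superfluid organizes its phase, and the external potential decides which of them appear in a rotating Bose–Einstein condensate. A harmonic trap gives a triangular vortex lattice [1]. A barrier can hold hidden vortices [2], the analogue of Josephson vortices [3]. For a one-dimensional optical lattice, Wang and Zhang [4] described a *soliton sheet* on each barrier, across which the phase difference is linear in $y$. They assumed a superposition of single-well states with positive coefficients and compared it with simulations. This assumption fixes the relative phases of the wells in advance, although they are selected by an exponentially small tunneling energy.

Related phase selection is known in other models. The coupling of a Josephson junction in a magnetic field is a Fourier integral [5], and the resulting Fraunhofer pattern was recently predicted for an atomic junction [6]. The closest rigorous work is that of Alama, Berlinsky and Bronsard [7] on the Lawrence–Doniach model, where discrete layers and their Josephson coupling are postulated. For identical, weakly coupled layers of finite width, they proved that the vortices of all gaps line up and undergo transitions as the field grows. Aftalion and Helffer [8] justified reduced Gross–Pitaevskii (GP) energies for a lattice along the rotation axis.

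In this Letter we determine the sheets and their offsets for the true minimizers of the continuum energy of Ref. [4]. The estimates have small relative error under the barriers and remain valid as the number of sheets diverges. They prove the sheet profile of Ref. [4], but show that its in-phase state misplaces the vortices by half a period on half of the sheets. The aligned pattern of Ref. [7] therefore does not survive in a harmonic trap.

***Single-particle ground state.—*** In units $\hbar=M=\omega_\perp=1$,

$$\hat H_0=-\tfrac12\nabla^2+V_0\cos^2\kappa(x-X_0)+\tfrac12(x^2+y^2)-\Omega\hat L_z. \tag{1}$$

The period is $T=\pi/\kappa$. The peaks are at $X_m=X_0+mT$ and the troughs at $x_m=X_m-T/2$. Cell $m$ is the interval $|z|\le T/2$, where $z=x-x_m$. We take $0\le\Omega<1$ and put

$$\lambda=\sqrt{2V_0},\qquad \varepsilon=\frac{\ln\lambda}{\lambda},\qquad w=\sqrt{1-\Omega^2},\qquad b=2\Omega T.$$

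Throughout, $\lambda\to\infty$ with $T$ and $X_0$ fixed, and $C$ denotes constants independent of $\lambda$ and $m$.

Let $p(x)>0$ be the periodic ground state of $-\frac12\partial_x^2+V_0\cos^2\kappa(x-X_0)$, with energy $e_0$ and $\int_{\rm cell}p^2=1$. It is even about each trough and peak. By the standard harmonic approximation, $e_0\le C\lambda$, and $\lambda^{-1/4}p$ on a cell, as a function of $Z=\sqrt\lambda z$, tends to $(\kappa/\pi)^{1/4}e^{-\kappa Z^2/2}$ uniformly and in $L^2$. Thus

$$p^2\le C\sqrt\lambda,\qquad \int_{\rm cell}z^2p^2\le\frac C\lambda,\qquad \sigma:=\int_{\rm cell}p^4\sim\sqrt{\frac{\lambda\kappa}{2\pi}}. \tag{2}$$

On $0\le z\le T/2$ the ratio $p''/p=\lambda^2\sin^2\kappa z-2e_0$ increases, and $p'$ vanishes at both ends. Hence $p$ decreases there. For $z\ge z_0=C_0\lambda^{-1/2}$ with $C_0$ large, the ratio is at least $(\lambda z/T)^2$. Comparison with a hyperbolic cosine centered at the peak gives

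$$p(z')\le2p(z)e^{-\lambda z(z'-z)/T},\qquad z_0\le z\le z'\le T/2. \tag{3}$$

So $p\le e^{-\lambda/C}$ for $|z|\ge T/4$, and

$$\int_0^{T/2}\frac{dz}{p(z)^2}\int_z^{T/2}p^2\le\int_0^{T/2}\frac{C\,dz}{\lambda\max(z,z_0)}\le C\varepsilon. \tag{4}$$

Between $x_m$ and $x_{m+1}$ we use the coordinate

$$s(x)=c\int_{x_m}^xp^{-2},\qquad c^{-1}=\int_{x_m}^{x_{m+1}}p^{-2}. \tag{5}$$

Then $c\le e^{-\lambda/C}$. Monotonicity of $p$ and Eq. (4) give

$$p^2\min(s,1-s)\le\frac{cT}2,\qquad \int_{x_m}^{x_{m+1}}p^2s(1-s)\,dx\le Cc\varepsilon. \tag{6}$$

By its differential equation, $p(X_m+X/\lambda)/p(X_m)$ tends locally uniformly to $\cosh X$. It is at least $\cosh(X/2)$ for $|X|\le\lambda T/4$ and keeps increasing up to the troughs. Dominated convergence then gives, uniformly in $x$,

$$s=\frac1{1+e^{-(x-X_m)/\xi}}+o(1),\qquad \xi=\frac1{\sqrt{8V_0}}. \tag{7}$$

***Condensate ground state.—*** A ground state minimizes $\langle\psi,\hat H_0\psi\rangle+\frac\beta2\int|\psi|^4$ at unit norm, with $\beta>0$. As is standard for $\Omega<1$, ground states exist, are smooth, and decay rapidly with all derivatives.

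Write $\psi=e^{-i\Omega xy}p(x)u(x,y)$, a factorization of the type used in Ref. [9]. The norm becomes $\int p^2|u|^2$, and the energy minus $e_0$ is exactly

$$\mathcal E[u]=\int p^2\Big[\tfrac12|\partial_xu|^2+\tfrac12|Du|^2+W|u|^2+\tfrac\beta2p^2|u|^4\Big]dx\,dy, \tag{8}$$

where $D=\partial_y-2i\Omega x$ and $W=\frac12w^2(x^2+y^2)$. The GP equation is $Lu+Ku=0$, with

$$L=-\frac1{2p^2}\partial_xp^2\partial_x,\qquad K=-\tfrac12D^2+W+\beta p^2|u|^2-\mu. \tag{9}$$

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dy)$.

We compare Eq. (8) with the energy of uncoupled tubes. With $g=\beta\sigma$ and $W_m=W(x_m,y)$, it is

$$\mathcal E_1[F]=\sum_m\int\Big[\tfrac12|F_m'|^2+W_m|F_m|^2+\tfrac g2|F_m|^4\Big]dy. \tag{10}$$

By strict convexity in the densities, it has a unique nonnegative minimizer $f$ with $\sum_m\|f_m\|^2=1$. Let $\nu$ be its chemical potential. Each $f_m$ is even, and is either positive or identically zero.

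The operators $H_m=-\frac12\partial_y^2+W_m+gf_m^2-\nu$ are nonnegative. In an occupied tube $f_m$ is a positive zero mode. In an empty tube a negative eigenvalue would allow a transfer of atoms that lowers the energy. For any $F$,

$$\mathcal E_1[F]-\nu\sum_m\|F_m\|^2=\mathcal E_1[f]-\nu+\sum_m\Big[\langle F_m,H_mF_m\rangle+\tfrac g2\big\||F_m|^2-f_m^2\big\|^2\Big]. \tag{11}$$

The energy $\mathcal E_1$ does not depend on the relative phases of the tubes. They will be determined by

$$I_m=\int f_m(y)f_{m+1}(y)\cos(by)\,dy. \tag{12}$$

We consider two limits.

(i) $g>0$ and $\Omega$ are fixed. The *bulk* is any fixed bounded range of $y$ in the strips between occupied tubes.

(ii) $g\to\infty$, with $\beta$ bounded and $\Omega\le\Omega_0<1$. This includes fixed $\beta$. The *bulk* is the disc $x^2+y^2\le\vartheta^2R^2$, where $R=\sqrt{2\nu}/w$ and $\vartheta<1$ is fixed but arbitrary.

The cloud has size of order $\ell=(1+g)^{1/4}$. Since $\ell\le C\lambda^{1/8}$, we have $\varepsilon\ell^k\to0$ for every $k<8$.

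**Theorem 1.** *In either limit, every ground state has phases $\theta_m$ such that the following hold uniformly in the bulk, with $\alpha_m=\theta_{m+1}-\theta_m$.*

*(a) For $x_m\le x\le x_{m+1}$,*

$$u=e^{i(\theta_m+2\Omega x_my)}f_m\Big[1-s+s\frac{f_{m+1}}{f_m}e^{i(by+\alpha_m)}+o(1)\Big]. \tag{13}$$

*If $\mathbf v=\nabla\arg\psi$, then $v_y+\Omega x$ increases by $2\Omega T+o(1/\ell)$ from one trough to the next.*

*(b) The offsets satisfy*

$$e^{i\alpha_m}I_m=|I_m|+o(\ell^{-3}). \tag{14}$$

*(c) If $b\ell$ is bounded away from zero, the zeros of $\psi$ in the bulk are nondegenerate and have winding number $+1$. They lie at*

$$by+\alpha_m=(2k+1)\pi+o(1),\qquad x=X_m+\xi\Big[\ln\frac{f_m(y)}{f_{m+1}(y)}+o(1)\Big], \tag{15}$$

*with exactly one for each integer $k$ for which this point is in the bulk.*

We speak of a *zero sheet* when $e^{i\alpha_m}\to1$ and a *$\pi$ sheet* when $e^{i\alpha_m}\to-1$. With Eq. (7), the bracket in Eq. (13) is the profile of Ref. [4] when $\alpha_m=0$ and $f_m=f_{m+1}$. The proof starts with four steps common to both limits.

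**Step 1: bounds under the barriers.** Spreading the atoms over about $\ell$ tubes of length $\ell$ gives $\mathcal E_1[f]\le C\ell^2$. As a trial state in Eq. (8), take $e^{2i\Omega x_my}f_m$ in cell $m$, times an even cutoff that equals $1$ for $|z|\le T/4$ and vanishes at the peaks. Terms odd in $z$ integrate to zero, so Eqs. (2) and (3) give

$$\mathcal E[u]\le\mathcal E_1[f]+C/\lambda,\qquad 0<\mu,\nu\le C\ell^2. \tag{16}$$

We claim that, for all $x$ and each fixed $i,j\ge0$,

$$|u|\le C/\ell,\qquad \|y^i\partial_y^ju(x,\cdot)\|\le C\ell^{i+j-1/2}. \tag{17}$$

Where $u\ne0$, Eq. (9) implies

$$\big(L-\tfrac12\partial_y^2+W+\beta p^2|u|^2-\mu\big)|u|\le0.$$

Let $\chi(x)$ be the periodic solution of $L\chi=2\mu(1-p^2/\sigma)$ that vanishes at the troughs. It satisfies $p^2\chi'=4\mu\int_z^{T/2}p^2(1-p^2/\sigma)$, so $|\chi|\le C\varepsilon\ell^2\to0$ by Eq. (4). Therefore $\Lambda=\sqrt{3\mu/g}\,(1+\chi)$ obeys

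$$L\Lambda+\beta p^2\Lambda^3-\mu\Lambda=\mu\sqrt{3\mu/g}\,\Big[1-\chi+\big(3(1+\chi)^3-2\big)\frac{p^2}\sigma\Big]>0.$$

These two inequalities exclude a maximum of $|u|/\Lambda$ larger than $1$. Hence $|u|\le C/\ell$ and $\beta p^2|u|^2\le C\ell^2$.

Choose $C_1$ so that $W-\mu\ge1$ for $|y|\ge C_1\ell$. The maximum principle gives $|u|\le C\ell^{-1}e^{-(|y|-C_1\ell)}$ there. This proves Eq. (17) for $j=0$.

Next put $a_j(x)=\|\partial_y^ju\|^2$ for $j\ge0$. For $j\ge1$, differentiate the GP equation $j$ times and pair it with $\partial_y^ju$. We use

$$\mathrm{Re}\langle\partial_y^ju,\partial_y^j(Wu)\rangle=\|W^{1/2}\partial_y^ju\|^2-\tfrac12w^2j^2a_{j-1},$$

the bound $\|\partial_y\phi\|^2\le C(\|D\phi\|^2+\|W^{1/2}\phi\|^2)$, and Moser's inequality $\|\partial_y^j(|u|^2u)\|\le C\|u\|_\infty^2\|\partial_y^ju\|$. The result is

$$La_j\le-a_{j+1}/C+C\ell^2a_j+Ca_{j-1}.$$

At a maximum of $a_j$ the left side is nonnegative. The ratios $a_j/a_{j-1}$ increase with $j$ by the Cauchy–Schwarz inequality. At that maximum we therefore get $a_j/a_{j-1}\le C\ell^2$, and then $a_j\le C\ell^{2j}a_0$.

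The mixed bounds follow from $\|y^i\partial_y^j\phi\|\le C(\|y^{i+j}\phi\|+\|\partial_y^{i+j}\phi\|+\|\phi\|)$. The same argument without $L$ gives Eq. (17) and the exponential decay for $f_m$.

**Step 2: the profile of a sheet.** Let $u_m(y)=u(x_m,y)$, with $|x_m|\le C\ell$. Between $x_m$ and $x_{m+1}$ the GP equation reads $\partial_s^2u=(2p^4/c^2)Ku$. Thus

$$u=(1-s)u_m+su_{m+1}+r,\qquad r=-\frac2c\int_{x_m}^{x_{m+1}}\Gamma(s,s')\,(p^2Ku)(x')\,dx', \tag{18}$$

where $s'=s(x')$ and $\Gamma=\min(s,s')[1-\max(s,s')]$. Each of $\Gamma$, $s(1-s)|\partial_s\Gamma|$ and $\frac12\int_0^1|\partial_s\Gamma|ds$ is at most $s'(1-s')$. Step 1 gives $\|\partial_y^jKu\|\le C\ell^{j+3/2}$. Hence, by Eq. (6),

$$\|\partial_y^jr\|+s(1-s)\|\partial_s\partial_y^jr\|+\int_0^1\|\partial_s\partial_y^jr\|\,ds\le C\varepsilon\ell^{j+3/2}, \tag{19}$$

$$\int_{{\rm cell}\ m}p^2\|\partial_y^j(u-u_m)\|\,dx\le C\varepsilon\ell^{j+3/2}. \tag{20}$$

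Since $\|\phi\|_\infty\le\ell^{1/2}\|\phi\|+\ell^{-1/2}\|\phi'\|$, the $L^2$ bounds (17), (19) and (20) hold in the supremum norm with an extra factor $\ell^{1/2}$. In particular $|r|\le C\varepsilon\ell^2=o(1/\ell)$.

**Step 3: phase locking.** We show that

$$\mathrm{dist}\big(\langle u_m,u_{m+1}\rangle,[0,\infty)\big)\le C\varepsilon\ell. \tag{21}$$

The idea is to reverse the sign of the ground state on one side of the barrier. All contributions larger than the tunneling energy then cancel.

Split $u=u^-+u^+$, with $u^+=0$ for $x\le x_m$ and $u^-=0$ for $x\ge x_{m+1}$. In between, set

$$u^-=(1-s)(u_m+r),\qquad u^+=s(u_{m+1}+r).$$

Both parts are continuous. The Hermitian form

$$Q(\phi_1,\phi_2)=\int p^2\big[\tfrac12\langle\partial_x\phi_1,\partial_x\phi_2\rangle+\langle\phi_1,K\phi_2\rangle\big]dx$$

satisfies $Q(u,\cdot)=0$. So $E_J:=-Q(u^-,u^+)=Q(u^+,u^+)$ is real. It is a version of Bardeen's tunneling element [10]. Only the strip contributes to it:

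$$E_J=-\frac c2\int_0^1\langle\partial_su^-,\partial_su^+\rangle\,ds-\int_{x_m}^{x_{m+1}}p^2\langle u^-,Ku^+\rangle\,dx.$$

Here $\partial_su^-=-u_m-r+(1-s)\partial_sr$ and $\partial_su^+=u_{m+1}+r+s\,\partial_sr$. By Eq. (19), the first integral is $-\langle u_m,u_{m+1}\rangle+O(\varepsilon\ell)$. The functions $u_m+r$ and $u_{m+1}+r$ are bounded linear combinations of $u$, $u_m$ and $u_{m+1}$. The second integral is therefore $O(c\varepsilon\ell)$ by Eqs. (6) and (17). Thus

$$2E_J/c=\langle u_m,u_{m+1}\rangle+O(\varepsilon\ell).$$

For every normalized $\phi$, minimality gives

$$0\le\mathcal E[\phi]-\mathcal E[u]=Q(\phi,\phi)+\frac\beta2\int p^4(|\phi|^2-|u|^2)^2dx\,dy.$$

Take $\phi$ proportional to $\tilde u=u-2u^+$, for which $Q(\tilde u,\tilde u)=4E_J$. By Eq. (6), the density change $p^2(|\tilde u|^2-|u|^2)=-4p^2\,\mathrm{Re}(\overline{u^-}u^+)$ is $O(c)$ in $L^1(\mathbb R^2)$ and $L^2(\mathbb R^2)$. The normalization factor is then $1+O(c)$, and the quartic term is $O(\ell^2c^2)$. Hence $E_J/c\ge-C\ell^2c$, which proves Eq. (21).

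**Step 4: density and current in a tube.** Put $F_m=e^{-2i\Omega x_my}u_m$, so that

$$\langle u_m,u_{m+1}\rangle=\int\overline{F_m}F_{m+1}e^{iby}dy.$$

In $\mathcal E[u]-\nu\int p^2|u|^2$, discard the $\partial_x$ term and the cells on which $W\ge\nu$ everywhere. These contributions are nonnegative, and those cells have $f_m=0$. In each of the remaining $O(\ell)$ cells, replacing $u$ by $u_m$ costs $O(\varepsilon\ell^3)$, by Eqs. (2), (17) and (20). After this replacement the terms linear in $z$ vanish and those quadratic in $z$ are nonnegative. Equations (11) and (16) now give, summed over the remaining cells,

$$\sum_m\Big[\langle F_m,H_mF_m\rangle+\tfrac g2\big\||F_m|^2-f_m^2\big\|^2\Big]\le C\varepsilon\ell^4. \tag{22}$$

The GP equation also implies $\partial_x(p^2\,\mathrm{Im}\,\bar u\partial_xu)+\partial_y(p^2\,\mathrm{Im}\,\bar uDu)=0$. At a peak, $p^2\partial_xu=c\,\partial_su$ is $O(c)$ in $L^2$. Integrating over the part of a cell below height $y$ gives $\int_{\rm cell}p^2\,\mathrm{Im}(\bar uDu)\,dx=O(c)$. We replace $u$ by $u_m$ using Eq. (20), and find that $j_m=\mathrm{Im}(\overline{F_m}F_m')$ satisfies

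$$\int_{|y|\le C\ell}|j_m|\,dy\le C\varepsilon\ell^2,\qquad |j_m|\le C\varepsilon\ell^3. \tag{23}$$

On trough $m$ we have $v_y+\Omega x=2\Omega x_m+j_m/|F_m|^2$. The velocity statement in (a) thus follows once $|F_m|\ge1/(C\ell)$ is known in the bulk. We now complete (a) and (b) in the two limits.

**(i) Fixed $g$.** In an occupied tube, $H_m$ has discrete spectrum and its kernel is spanned by $f_m$. Equation (22) gives $F_m=e^{i\theta_m}f_m+o(1)$ in $H^1$, and hence uniformly. Equation (18) then proves (a), and Eq. (21) proves (b).

The same estimates give the correction factor of Ref. [4], defined on a trough by $v_x=-\gamma\Omega y$. Integrating $\partial_x(p^2\partial_xu)=2p^2Ku$ over the two halves of a cell gives

$$p(x_m)^2\partial_xu(x_m,y)=-\int_{\rm cell}\mathrm{sgn}(z)\,p^2Ku\,dx+O(c).$$

Replacing $u$ by $u_m$ on the right costs $O(\varepsilon)$. The part of $Ku$ odd in $z$ is then $ze^{2i\Omega x_my}(2i\Omega F_m'+w^2x_mF_m)$. We have $p(x_m)^{-2}\int_{\rm cell}|z|p^2\sim1/(\lambda\kappa)$ and $\varepsilon/p(x_m)^2=o(1/\lambda)$. Also $F_m'-e^{i\theta_m}f_m'\to0$ uniformly, by interpolation with Eq. (17). Thus, for fixed $y\neq0$,

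$$\gamma=1+\frac{2f_m'(y)}{\lambda\kappa\,y f_m(y)}+o(1/\lambda). \tag{24}$$

For Gaussian profiles, as at $g=0$, the integral (12) is positive for every $b$. Any repulsion destroys this property.

**Theorem 2.** *Let $X_0=0$, $g>0$ and $0<\Omega<1$. There are arbitrarily large periods $T$ for which the central sheet is a $\pi$ sheet in limit (i), and arbitrarily large periods for which it is a zero sheet.*

*Proof.* Let $f_*$ be the positive solution of $-\frac12f_*''+\frac12w^2y^2f_*+gf_*^3=\nu_*f_*$ with $\|f_*\|^2=\frac12$. If $w^2T^2\ge\nu_*$, Eq. (11) shows that the minimizer has $f_0=f_1=f_*$ and no other occupied tube. It suffices to show that $I(b)=\int f_*^2\cos(by)\,dy$ takes both signs at arbitrarily large $b$.

The continuation $h(t)=f_*(it)$ is real and solves

$$h''=-2g(h^2-B)h,\qquad B=(w^2t^2+2\nu_*)/(2g).$$

The quantity $N=\frac12h'^2+\frac g2(h^2-B)^2$ obeys $|N'|\le\sqrt{2gN}\,|B'|$. So $h$ exists and is analytic along the whole real axis, with $h^2\le C(1+t^2)$.

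Suppose $I$ has one sign for $b\ge b_0$. Fourier inversion expresses the Taylor coefficients of $h^2$ as moments of $I$. Monotone convergence then gives, for small $t$,

$$h(t)^2=\frac1\pi\int_0^\infty I(b)\cosh(bt)\,db.$$

Landau's theorem [11] states that the Laplace transform of a function of one sign is singular at its abscissa of convergence, if that abscissa is finite. Since $h$ has no real singularity, the identity holds for all $t$. But $I$ is analytic and nonzero, so it vanishes on no interval. The right side therefore grows exponentially in modulus, a contradiction. ∎

**(ii) Large $g$.** Put $R_m^2=R^2-x_m^2$; tubes with $R_m^2\le0$ are empty. Let $q=R_m^2-y^2$, and let $\rho_m=w^2q_+/(2g)$ be the Thomas–Fermi density. The function $\phi=\sqrt{2g}f_m/w$ solves $\phi''/\phi=w^2(\phi^2-q)$. For large $R_m$ we claim

$$|\phi^2-q_+|\le4\min(a,a^2/|q|),\qquad a=(17R_m^2/w^2)^{1/3}. \tag{25}$$

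Sharper expansions are known [12], but two comparison functions suffice here.

For the upper bound take $\phi_+^2=(q+S)/2$, with $S=\sqrt{q^2+4a^2}$. Since $y^2\le R_m^2+S$ and $S\ge2a$,

$$\phi_+''/\phi_+\le3y^2/S^2\le w^2a^2/S\le w^2(\phi_+^2-q)$$

whenever $w^2a^3\ge3R_m^2$ and $w^2a^2\ge6$.

For the lower bound take $\phi_-=q^{1/2}(1-a^2/q^2)^2$ on $q>a$. With $k=a^2/(q^2-a^2)$,

$$\frac{\phi_-''}{\phi_-}=-\frac{1+8k}q+\frac{y^2(32k^2-32k-1)}{q^2}.$$

For $k\ge2$ we have $y^2\ge q$, and this expression is nonnegative. For $k\le2$ it is at least $-17R_m^2/q^2$. In both cases it is at least $-w^2a^2/q\ge w^2(\phi_-^2-q)$.

Neither $\phi/\phi_+$ nor $\phi_-/\phi$ can therefore have a maximum above $1$, and Eq. (25) follows. Its right side is $O(R^{2/3})$ uniformly and $O(R^{1/3}\ln R)$ in $L^1$. For bounded $R_m$, the upper comparison with a large constant $a$ bounds $\int\phi^2$. Summing the tube masses by the midpoint rule gives $2g/w^2=\pi R^4/(2T)+O(R^2)$, that is,

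$$R=\Big(\frac{4gT}{\pi w^2}\Big)^{1/4}+o(1). \tag{26}$$

Now let $\delta=|F_m|^2-f_m^2$. Equation (22) gives $\|\delta\|\le C\sqrt\varepsilon$, and Step 1 with Moser's inequality gives $\|\delta'''\|\le C\ell^{3/2}$. Interpolation and exponential decay yield

$$\|\delta\|_\infty\le C\|\delta\|^{5/6}\|\delta'''\|^{1/6}\le C\varepsilon^{5/12}\ell^{1/4},\qquad \|\delta\|_{L^1}\le C\sqrt{\varepsilon\ell}+Ce^{-\ell}.$$

Both are $o(\ell^{-3})$, since $\varepsilon\ell^{39/5}\to0$. Together with Eq. (25), this shows that the tubes meeting the bulk satisfy

$$\big\||F_m|^2-\rho_m\big\|_\infty+\big\||F_m|^2-\rho_m\big\|_{L^1}=o(\ell^{-3}). \tag{27}$$

The same holds for $f_m^2$.

For a bulk sheet put $R_m^<=\min(R_m,R_{m+1})$ and $d_m=|R_m-R_{m+1}|/2\le C$. Fix $0<t<1$ and let $J=\{|y|\le R_m^<-t\}$. On $J$, both $\rho_m$ and $\rho_{m+1}$ exceed $t/(C\ell^3)$, and their ratio lies between $t/C$ and $C/t$.

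For $n=m,m+1$, set $\theta_n=\arg F_n(0)$. Since $\rho_n$ decreases with $|y|$, Eqs. (23) and (27) give $|\arg F_n(y)-\theta_n|\le C\varepsilon\ell^2/\rho_n(y)$ on $J$. Hence

$$\big|F_n-e^{i\theta_n}\sqrt{\rho_n}\big|\le\frac{\big||F_n|^2-\rho_n\big|+C\varepsilon\ell^2}{\sqrt{\rho_n}}\quad\text{on }J.$$

In the bulk $\rho_n$ is of order $\ell^{-2}$, so Eq. (18) proves (a).

Replacing $F_n$ by $e^{i\theta_n}\sqrt{\rho_n}$ on $J$ changes $\langle u_m,u_{m+1}\rangle$ by $o(\ell^{-3})$. Outside $J$, the shorter tube has mass at most $(Ct^2+o(1))\ell^{-3}$ and the longer one at most $C\ell^{-3}$. That region contributes at most $(Ct+o(1))\ell^{-3}$. The same estimates apply to $I_m$. Letting $t\to0$ after $\lambda\to\infty$, we obtain

$$\langle u_m,u_{m+1}\rangle=e^{i\alpha_m}I_m+o(\ell^{-3}),\qquad I_m=\int\sqrt{\rho_m\rho_{m+1}}\cos(by)\,dy+o(\ell^{-3}). \tag{28}$$

With Eq. (21), this proves (b).

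This accuracy is enough to find the type of almost every sheet. Define

$$G(d)=\int_0^\infty\sqrt{t(t+2id)}\,e^{-bt}dt,\qquad \Theta_m=bR_m^<+\arg G(d_m).$$

Note that $\mathrm{Re}\,G\ge b^{-2}$ and $|G'|\le b^{-1}$.

**Theorem 3.** *Fix $0<\Omega<1$ in limit (ii). A bulk sheet is a $\pi$ sheet if $\liminf\cos\Theta_m>0$ and a zero sheet if $\limsup\cos\Theta_m<0$. In every window $\vartheta_1R\le X_m\le\vartheta_2R$ with $-1<\vartheta_1<\vartheta_2<1$, each type has limiting fraction $1/2$. At fixed $\beta>0$, each sheet changes type infinitely often as $V_0\to\infty$.*

*Proof.* Write the integral in Eq. (28) as

$$\frac{w^2}g\,\mathrm{Re}\int_0^{R_m^<}\sqrt{(R_m^2-y^2)(R_{m+1}^2-y^2)}\,e^{iby}dy.$$

Move the contour to the vertical half-lines above $0$ and $R_m^<$. The first contributes a purely imaginary number. On the second, $y=R_m^<+it$, and the square root equals $-i\sqrt{t(t+2id_m)}\,[2R_m^<+O(1+t)]$. Hence

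$$I_m=-\frac{2w^2R_m^<}g\big[\,|G(d_m)|\cos\Theta_m+o(1)\big]. \tag{29}$$

The prefactor is of order $\ell^{-3}$, so Eq. (14) gives the first claim.

For the second we use van der Corput's estimate [13]. If $\Delta\le|\varphi''|\le C\Delta$ on an interval of length $N$, then $\sum e^{i\varphi(m)}=O(N\Delta^{1/2}+\Delta^{-1/2})$ over that interval. In our window the second derivative of $R_m$ with respect to $m$ is of order $1/R$. Thus $\sum e^{ikbR_m}=O(\sqrt R)$ on every subinterval, for each fixed integer $k\ne0$.

On either side of the center, $R_m^<$ is always $R_m$ or always $R_{m+1}$, and $d_m$ is monotone and bounded. So $\arg G(d_m)$ has bounded variation, and summation by parts gives $\sum e^{ik\Theta_m}=O(\sqrt R)$. The window contains of order $R$ sheets. By Weyl's criterion the $\Theta_m$ become equidistributed modulo $2\pi$, which gives the fractions $1/2$.

For fixed $m$ we have $d_m\to0$, so $\Theta_m=b(4\beta\sigma T/\pi w^2)^{1/4}+o(1)$ by Eq. (26). The leading term is continuous in $V_0$ and tends to infinity. This proves the last claim. ∎

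It remains to prove Theorem 1(c), in both limits. In the bulk write

$$u/u_m=1-s+sAe^{i\Phi}+\eta,\qquad Ae^{i\Phi}=u_{m+1}/u_m,\qquad \eta=r/u_m.$$

We know that $A=f_{m+1}/f_m+o(1)$ is bounded above and below, and that $\Phi=by+\alpha_m+o(1)$. Equations (17), (19) and (23) give

$$|A'|\le C\ell^2,\qquad |\Phi'-b|+|\partial_y\eta|\le C\varepsilon\ell^5=o(b),\qquad |\eta|+s(1-s)|\partial_s\eta|\le C\varepsilon\ell^3.$$

A zero requires $s=(1+A)^{-1}+o(1)$ and $\Phi=(2k+1)\pi+o(1)$. By Eq. (7), these are the conditions (15).

For $s$ in a compact subinterval of $(0,1)$, the imaginary part vanishes when $\sin\Phi=-\mathrm{Im}\,\eta/(sA)$. Near each odd multiple of $\pi$, this defines a unique curve $y=Y(s)$, with $|Y'|\le C\varepsilon\ell^3/b\le C\varepsilon\ell^4$. Along the curve the real part is $1-(1+A)s+o(1)$. Its derivative is $-(1+A)+o(1)$, because $|A'Y'|\le C\varepsilon\ell^6$. There is therefore exactly one zero. The Jacobian there, in the variables $(s,y)$, is $Ab(1+o(1))>0$, so the winding number is $+1$. This completes the proof of Theorem 1. ∎

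Finally, consider slow rotation in limit (ii), with $bR\to\zeta\in(0,\infty)$. Equation (28) gives

$$I_m=\frac{2w^2}{gb^3}\big[\sin(bR_m)-bR_m\cos(bR_m)+o(1)\big]. \tag{30}$$

The bracket first changes sign at $bR_m=4.493\ldots$, the first positive root of $\tan z=z$. For $\zeta<\pi$, all bulk sheets are therefore zero sheets. By Eq. (15), the bulk then contains no vortex, although each sheet carries the velocity jump $2\Omega T(1+o(1))$. For $\zeta>\pi$ and $\vartheta$ close to $1$, the phase difference along the central sheet spans more than $2\pi$, so that sheet contains a vortex. The threshold is thus

$$\Omega_c\sim\frac{\pi\hbar}{2MTR},$$

which makes the size criterion of Ref. [4] sharp.

Above the threshold, a pair of vortices enters the central sheet at each multiple of $\pi$ in $\zeta$. The sheet changes type at each positive root of $\tan\zeta=\zeta$ and loses one vortex there. Its vortex number inside the cloud therefore runs through $0,2,1,3,2,4,3,\dots$ as the rotation increases.

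***Conclusion.—*** In a deep lattice, every ground state of the trapped rotating GP energy consists in the bulk of soliton sheets of the form (13). We have determined their width, velocity jump, phase offsets and vortices. The offset follows the sign of the integral (12). As a result, $\pi$ sheets occur at arbitrarily weak repulsion for suitable lattice periods, and they make up half of all sheets at fixed $\beta$ and $\Omega$.

These results are asymptotic in $V_0$ and concern mean-field theory. We make no claim about the particular depth simulated in Ref. [4], or about the order of the transitions in the narrow windows where $I_m$ changes sign. The endpoint $\Omega=\omega_\perp$ is excluded because no ground state exists there on the plane: spreading along $y$ sends the interaction energy to zero while the single-particle energy approaches its infimum.
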